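\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\br}{\textnormal{\textsf{br}}}
\newcommand{\spn}{\textnormal{\textsf{span}}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\title[Prolific permutations: short proofs]{Prolific permutations: \\
short proofs of the characterization and the size threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A permutation is $k$-prolific if no two ways of deleting $k$ of its entries leave the same pattern. Bevan, Homberger and Tenner showed that this happens exactly when the points of its plot are at mutual taxicab distance at least $k+2$, and that such permutations of size $n$ exist exactly when $n\geqs k^2/2+2k+1$. We give short, self-contained proofs of both results. The main step is a single left-to-right scan that extracts two nearby points from any repeated pattern.
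\end{abstract}

\maketitle

\section{Introduction}

Let $S_n$ be the set of permutations of $[n]=\{1,\ldots,n\}$, each written as a word $\sigma(1)\cdots\sigma(n)$ and said to have \emph{size}~$n$. If some entries of $\sigma$ are deleted and the rest are renumbered $1,2,\ldots$ in order of value, the result is a \emph{pattern} of~$\sigma$. There are $\binom nk$ ways to delete $k$ entries, and our subject is the permutations for which they all give different results.

\begin{defn}
Let $n>k\geqs1$. We call $\sigma\in S_n$ \emph{$k$-prolific} if it has $\binom nk$ distinct patterns of size $n-k$.
\end{defn}

The question belongs to the study of permutations with many patterns. Coleman~\cite{Coleman} and Miller~\cite{Miller} obtained such permutations by keeping the entries far apart in the following sense.

\begin{defn}
The \emph{plot} of $\sigma\in S_n$ is the set $P=\{(i,\sigma(i)):i\in[n]\}$. We write $x(p)$ and $y(p)$ for the coordinates of a point~$p$. The \emph{distance} between points $p$ and $q$ is
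$$
\|p-q\| \;=\; |x(p)-x(q)|+|y(p)-y(q)|.
$$
For $n\geqs2$, the \emph{breadth} $\br(\sigma)$ is the least distance between two distinct points of~$P$.
\end{defn}

For example, $3142$ has breadth~$3$, and its four patterns of size three, $132$, $231$, $312$ and $213$, are distinct.

Bevan, Homberger and Tenner~\cite{BHT} have two main results, and we reprove both in full. The first is a characterization (Theorem~\ref{thm:char} below):
\begin{center}
$\sigma$ is $k$-prolific if and only if $\br(\sigma)\geqs k+2$.
\end{center}
The second gives the possible sizes (Corollary~\ref{cor:sizes} below):
\begin{center}
$S_n$ contains a $k$-prolific permutation if and only if $n\geqs\ceil{k^2/2+2k+1}$.
\end{center}

The characterization was first stated by Homberger~\cite{Homberger}, with an argument later found to be flawed. Its ``only if'' half is easy and appears in Hegarty~\cite{Hegarty}. For the other half, the only correct proof we know of is the one in~\cite{BHT}. That proof reduces, by induction on~$k$, to the case of two disjoint deleted sets, and then joins corresponding points into \emph{chains}. It analyses the chains through a discrepancy function, propositions on their orientation and interleaving, and a series of corollaries on how they cut one another. A second induction, carrying distance estimates from chain to chain, produces a contradiction.

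In Section~\ref{sec:char} we keep the chains of~\cite{BHT}, along with the idea of looking at their lowest points. What is new is a stopping rule that selects two nearby points directly. The facts about chains that it requires take a few lines each. Both inductions, the discrepancy function and the distance estimates disappear, and the deleted sets need not be disjoint.

The size threshold was conjectured, in an equivalent form, by Hegarty~\cite{Hegarty}, who gave constructions based on Miller's tilted checkerboards. Gunby~\cite{Gunby} proved the lower bound for large~$k$. It is proved for all $k$ in~\cite{BHT}, following an approach of Miller, by estimating areas in a packing of diamonds, with a second calculation using enlarged tiles when $k$ is odd. Section~\ref{sec:lower} replaces these two calculations by one count of lattice points. For existence, \cite{BHT} treats the least size and describes an extension to larger sizes, whose verification is left to the reader. Section~\ref{sec:constr} handles all sizes at once, using a periodic word. We close with two questions. The works cited are cited for credit only: no proof below depends on them.

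\section{Characterizing prolific permutations by breadth}\label{sec:char}

Throughout this section, $n>k\geqs1$ and $P$ is the plot of $\sigma\in S_n$. We first express breadth as a count of points, as in~\cite{Homberger}.

\begin{defn}
Let $p$ and $q$ be distinct points of $P$. The \emph{vertical strip} $V(p,q)$ consists of the points of $P$ whose $x$-coordinate is strictly between $x(p)$ and $x(q)$. The \emph{horizontal strip} $H(p,q)$ is defined likewise using $y$-coordinates. Their union is $\spn(p,q)$.
\end{defn}

\begin{obs}\label{obs:span}
We have $\br(\sigma)=2+\min_{p\neq q}|\spn(p,q)|$.
\end{obs}

\begin{proof}
Each row and each column holds one point, so
$$
\|p-q\| \;=\; 2+|V(p,q)|+|H(p,q)| \;\geqs\; 2+|\spn(p,q)|,
$$
with equality when the two strips are disjoint. They are disjoint for a pair of smallest span, because a point $r$ in both would give $\spn(p,r)\subseteq\spn(p,q)\setminus\{r\}$.
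\end{proof}

From here to the end of Lemma~\ref{lem:scan}, suppose that $A$ and $B$ are distinct $k$-subsets of $P$ whose deletions leave the same pattern. Matching the two copies of this pattern gives a bijection $f:P\setminus A\to P\setminus B$ that preserves both orders:
\begin{equation}\label{eq:order}
\begin{aligned}
x(p)<x(q)&\iff x(f(p))<x(f(q)),\\
y(p)<y(q)&\iff y(f(p))<y(f(q)).
\end{aligned}
\end{equation}
Call $f(p)$ the \emph{successor} of $p$, and $p$ the \emph{predecessor} of $f(p)$, and draw an arrow from $p$ to $f(p)$. Each point has at most one successor and at most one predecessor, so the arrows split $P$ into cycles and paths.

\begin{defn}
The paths are called \emph{chains}. They include a one-point chain for each point of $A\cap B$. A chain is \emph{rising} if it has at least two points and all its arrows point rightwards and upwards.
\end{defn}

\begin{obs}\label{obs:chains}
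There are exactly $k$ chains, and each coordinate is strictly monotone along each of them. A point on no chain is fixed by~$f$.
\end{obs}

\begin{proof}
The chains begin at the points without a predecessor, which are the $k$ points of~$B$. An arrow that is not a loop changes both coordinates, and by~\eqref{eq:order} the next arrow, if any, changes each of them in the same direction. This gives monotonicity, and shows that every cycle is a loop.
\end{proof}

\begin{lem}\label{lem:strip}
Suppose that $f(p)$ is to the right of $p$. Then each point of $V(p,f(p))$ lies on a chain. That chain has no other point in the strip, and its arrows, if it has any, point rightwards.

The same holds with ``above'', $H(p,f(p))$ and ``upwards'' in place of ``to the right of'', $V(p,f(p))$ and ``rightwards''.
\end{lem}

\begin{proof}
Let $r\in V(p,f(p))$. By~\eqref{eq:order}, a successor of $r$ must be to the right of $f(p)$, and a predecessor of $r$ must be to the left of~$p$. So $r$ is not fixed, and the assertions follow from Observation~\ref{obs:chains}. For the second statement, exchange the coordinates.
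\end{proof}

We now look for two points whose span meets every chain at most once and misses one chain altogether. A point and its successor need not do, since a chain may meet both of their strips, as in Figure~\ref{fig:scan}. Instead, we scan the rising chains from left to right, stop as soon as we have seen the successor of the lowest point seen so far, and take the two lowest points seen.

\begin{figure}[htbp]
\begin{tikzpicture}[scale=0.55,>=stealth]
  \fill[blue!12] (0.5,1.5) rectangle (9.5,2.5);
  \draw[gray!60,very thin] (1,1) grid (9,9);
  \draw[dashed,thick] (4.5,0.3)--(4.5,9.7);
  \foreach \a/\b/\c/\d in {1/3/3/6,3/6/6/9,2/1/4/4,4/4/7/7,5/2/8/5,8/5/9/8}
    \draw[thick,->,shorten >=4pt] (\a,\b)--(\c,\d);
  \foreach \y [count=\x] in {3,1,6,4,2,9,7,5,8}
    \fill (\x,\y) circle (0.19);
  \node[below] at (2,0.8) {$p=v$};
  \node[left] at (0.8,3) {$q=u$};
\end{tikzpicture}
\caption{The three chains joining two copies of $316425$ in $316429758$. The scan stops at $t=4$. The span of $p$ and $q$ is the single point in the shaded row.}
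\label{fig:scan}
\end{figure}

\begin{lem}\label{lem:scan}
There are distinct points $p,q\in P$ with $|\spn(p,q)|\leqs k-1$.
\end{lem}

\begin{proof}
Since $A\neq B$, some chain has at least two points. Reflecting the plot horizontally or vertically preserves spans and~\eqref{eq:order}, so we may assume that this chain is rising.

Let $R_t$ be the set of points in the first $t$ columns that lie on rising chains. If $R_t$ is nonempty, its lowest point begins a chain, because a predecessor would be a lower point of $R_t$. In particular, this lowest point has a successor. Choose the least $t$ for which
\begin{center}
$R_t$ is nonempty and contains the successor of its lowest point.
\end{center}
Such a $t$ exists, as $t=n$ qualifies. Let $p$ be the lowest point of $R_t$ and $q$ the second lowest. Write $\{p,q\}=\{u,v\}$, with $u$ to the left of~$v$.

Since $f(p)\in R_t\setminus\{p\}$, we have $y(f(p))\geqs y(q)$. Next, $u$ is the lowest point of $R_t\setminus\{v\}$, and therefore of $R_{x(v)-1}$. So $u$ begins a rising chain, and the minimality of $t$ gives $x(f(u))\geqs x(v)$. Hence
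$$
H(p,q)\subseteq H(p,f(p)) \qquad\text{and}\qquad V(p,q)\subseteq V(u,f(u)).
$$
By Lemma~\ref{lem:strip}, every point of $\spn(p,q)$ lies on a chain.

\emph{No chain has two points in the span.} By the same lemma, such a chain would be rising, with one point $a\in V(p,q)$ and another point $b\in H(p,q)$. Then $a\in R_t\setminus\{p,q\}$, so $a$ is above $q$, and hence above~$b$. On the other hand, $b$ lies strictly between $p$ and $q$ in height, so $b\notin R_t$, and hence $b$ is to the right of~$a$. Two points of a rising chain cannot be placed in this way.

\emph{The chain beginning at $u$ misses the span.} We know that $x(f(u))\geqs x(v)$. Also $y(u)\geqs y(p)$, so $y(f(u))\geqs y(f(p))\geqs y(q)$ by~\eqref{eq:order}. Thus every point after $u$ on this chain is weakly above, and weakly to the right of, both $p$ and~$q$.

As there are $k$ chains, the span has at most $k-1$ points.
\end{proof}

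\begin{thm}[{\cite[Theorem~2.25]{BHT}}]\label{thm:char}
Let $n>k\geqs1$. Then $\sigma\in S_n$ is $k$-prolific if and only if $\br(\sigma)\geqs k+2$.
\end{thm}

\begin{proof}
If $\sigma$ is not $k$-prolific, then $\br(\sigma)\leqs k+1$ by Lemma~\ref{lem:scan} and Observation~\ref{obs:span}.

Conversely, suppose that $\|p-q\|\leqs k+1$ for distinct $p,q\in P$, so that their span has at most $k-1$ points. As $n-2\geqs k-1$, we can enlarge the span to a set $S\subseteq P\setminus\{p,q\}$ of exactly $k-1$ points. Each point outside $S\cup\{p,q\}$ is on the same side of $p$ as of $q$, both horizontally and vertically. So deleting $S\cup\{p\}$ and deleting $S\cup\{q\}$ leave the same pattern.
\end{proof}

\section{Bounding the size from below}\label{sec:lower}

Fix $k\geqs1$. In this section and the next, let
$$
N \;=\; \ceil{(k+2)^2/2}, \qquad\text{so that}\qquad N-1 \;=\; \ceil{k^2/2+2k+1}.
$$
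A plot of breadth at least $k+2$ has $N$ disjoint translates, most of whose points lie in one box. Comparing the number of these points with the size of the box gives the bound. This is a discrete version of the area argument in~\cite{BHT}. The translations come from a set that is standard in the theory of interleaving~\cite{BBV}.

\begin{defn}
The \emph{lattice diamond} is
$$
D \;=\; \big\{(i,j)\in\mathbb{Z}^2 \::\: 0\leqs i+j\leqs k+1 \text{ and } 0\leqs i-j\leqs k+1\big\}.
$$
\end{defn}

\begin{obs}\label{obs:diamond}
The set $D$ has $N$ elements, any two of which are at distance at most $k+1$. There is an interval $I$ of $k$ integers containing the first coordinates of all but two elements of $D$, and the first coordinates of those two are adjacent to~$I$. There is an interval $J$ with the same property for second coordinates.
\end{obs}

\begin{proof}
The map $(i,j)\mapsto(i+j,i-j)$ is a bijection from $D$ to the $N$ pairs in $\{0,\ldots,k+1\}^2$ whose entries have equal parity. The bound on distances follows from $|i|+|j|=\max(|i+j|,|i-j|)$.

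Take $I=[1,k]$, the exceptions being $(0,0)$ and $(k+1,0)$. Take $J=[-\floor{k/2},\ceil{k/2}-1]$. The exceptions are then $(\frac{k+1}2,\pm\frac{k+1}2)$ for odd $k$, and $(\frac k2,\frac k2)$ and $(\frac k2+1,\frac k2)$ for even~$k$.
\end{proof}

\begin{thm}\label{thm:lower}
If $n\geqs2$ and $\sigma\in S_n$ has breadth at least $k+2$, then $n\geqs N-1$.
\end{thm}

\begin{proof}
The point of height $\ceil{n/2}$ is within distance $1+\floor{n/2}$ of the point in an adjacent column. So $n\geqs 2k+2$.

Let $P$ be the plot of $\sigma$. The $N$ translates $P+z$, for $z\in D$, are pairwise disjoint: if $p+z=p'+z'$, then $\|p-p'\|=\|z-z'\|\leqs k+1$, which forces $p=p'$ and $z=z'$. Put
$$
X=\bigcap_{i\in I}\big([n]+i\big) \qquad\text{and}\qquad Y=\bigcap_{j\in J}\big([n]+j\big),
$$
two intervals of $n-k+1$ integers. The translate $P+(i,j)$ has one point in each of the columns $[n]+i$. So $k-1$ of its points lie outside the columns $X$ if $i\in I$, and $k$ of them do if $i$ is adjacent to~$I$. The same goes for rows. Counting the points of all the translates in the box $X\times Y$, and allowing for the four exceptions in Observation~\ref{obs:diamond}, we get
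$$
N\big(n-2(k-1)\big)-4 \;\leqs\; (n-k+1)^2,
$$
which rearranges to
\begin{equation}\label{eq:count}
(N-n)(n-2k+2) \;\leqs\; (k-1)^2+4.
\end{equation}
Suppose that $n\leqs N-2$. Then both factors on the left are at least~$2$, and their sum is $N-2k+2$. Their product is therefore at least $2(N-2k)\geqs k^2+4$, contradicting~\eqref{eq:count}.
\end{proof}

\section{Constructions of every admissible size}\label{sec:constr}

Put $d=k+2$, so that $N=\ceil{d^2/2}$. Let $(b,c)=(d,d)$ if $d$ is odd, and $(b,c)=(d-1,d+1)$ if $d$ is even. In either case $b$ and $c$ are odd, and
\begin{equation}\label{eq:bc}
b+c=2d \qquad\text{and}\qquad bc=2N-1.
\end{equation}
In particular, $b$ is coprime to~$N$.

\begin{defn}
Let $w_i\in\{0,\ldots,N-1\}$ be the residue of $ib$ modulo~$N$. For $n\geqs N-1$, let $\sigma_{k,n}\in S_n$ be obtained by numbering the letters of $w_1\cdots w_n$ in increasing order, equal letters being numbered from left to right.
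\end{defn}

For example, when $k=2$ and $n=9$, the word is $361472503$ and $\sigma_{2,9}=482693715$. When $n=N-1$ no renumbering takes place, and we recover the permutation $\sigma_k$ of~\cite{BHT}. The lattices behind it are familiar from coding theory~\cite{BBV,GW}, and the next lemma bounds their minimum distance.

\begin{lem}\label{lem:residue}
If $1\leqs\ell<d$, then $\ell b$ differs from every multiple of $N$ by at least $d-\ell$.
\end{lem}

\begin{proof}
By~\eqref{eq:bc}, we have $(b-1)(c-1)/2=N-d$ and $(b+1)(c+1)/2=N+d$.

If $\ell\leqs(c-1)/2$, then $\ell(b-1)\leqs N-d$. Since also $\ell b\geqs b\geqs d-1$,
$$
d-\ell \;\leqs\; \ell b \;\leqs\; N-(d-\ell).
$$
Otherwise $\ell\geqs(c+1)/2$, and $\ell(b+1)\geqs N+d$. Since also $2N-\ell b=b(c-\ell)+1\geqs d-\ell$,
\[
N+(d-\ell) \;\leqs\; \ell b \;\leqs\; 2N-(d-\ell). \qedhere
\]
\end{proof}

\begin{thm}\label{thm:constr}
For every $n\geqs N-1$, the breadth of $\sigma_{k,n}$ is at least $k+2$.
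\end{thm}

\begin{proof}
Write $\sigma=\sigma_{k,n}$. Because $b$ is coprime to $N$, each of $1,\ldots,N-1$ occurs in $w_1\cdots w_n$. So the letters of this word form an interval of integers, and renumbering cannot bring two of them closer together:
$$
|\sigma(j)-\sigma(i)| \;\geqs\; |w_j-w_i| \qquad\text{for all } i,j\in[n].
$$
Let $\ell=j-i>0$. If $\ell\geqs d$, then the $i$th and $j$th points are certainly at distance at least~$d$. If $\ell<d$, then $w_j-w_i\equiv\ell b\pmod N$, so $|w_j-w_i|\geqs d-\ell$ by Lemma~\ref{lem:residue}, and again the distance is at least~$d$.
\end{proof}

Since $N-1>k$, Theorems~\ref{thm:char}, \ref{thm:lower} and~\ref{thm:constr} together give the second main result.

\begin{cor}[{\cite[Corollary~4.3 and Theorem~4.5]{BHT}}]\label{cor:sizes}
For each $k\geqs1$, a $k$-prolific permutation of size $n$ exists if and only if $n\geqs\ceil{k^2/2+2k+1}$.
\end{cor}

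\section{Questions for further research}

It is conjectured in~\cite{BHT} that, for odd $k$, every $k$-prolific permutation of least size is a symmetry of~$\sigma_k$. The count in Section~\ref{sec:lower} does not settle this. At $n=N-1$, inequality~\eqref{eq:count} is an equality only for $k\leqs3$. Part of the loss comes from points that lie outside both the columns $X$ and the rows $Y$, which are discarded twice.

\begin{question}
Does a closer count of these corner points determine the $k$-prolific permutations of least size?
\end{question}

Spans and chains also make sense for a finite set carrying three or more linear orders, the span of two elements being the set of elements strictly between them in at least one order. A span of at most $k-1$ elements still gives two deletions of $k$ elements with isomorphic results. The proof of Lemma~\ref{lem:scan}, however, relies on there being just two orders: one to scan by, and one in which to be lowest.

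\begin{question}
With three or more orders, how small a span is forced by two distinct deletions of $k$ elements with isomorphic results?
\end{question}

\begin{thebibliography}{9}

\bibitem{BHT}
D.~Bevan, C.~Homberger and B.~E. Tenner,
Prolific permutations and permuted packings: downsets containing many large patterns,
\emph{J. Combin. Theory Ser. A} 153 (2018), 98--121; arXiv:1608.06931.

\bibitem{BBV}
M.~Blaum, J.~Bruck and A.~Vardy,
Interleaving schemes for multidimensional cluster errors,
\emph{IEEE Trans. Inform. Theory} 44 (1998), 730--743.

\bibitem{Coleman}
M.~Coleman,
An answer to a question by Wilf on packing distinct patterns in a permutation,
\emph{Electron. J. Combin.} 11(1) (2004), Note~8.

\bibitem{GW}
S.~W. Golomb and L.~R. Welch,
Perfect codes in the Lee metric and the packing of polyominoes,
\emph{SIAM J. Appl. Math.} 18 (1970), 302--317.

\bibitem{Gunby}
B.~Gunby,
The maximal length of a $k$-separator permutation,
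\emph{Electron. J. Combin.} 21(3) (2014), Paper~3.19.

\bibitem{Hegarty}
P.~Hegarty,
Permutations all of whose patterns of a given length are distinct,
\emph{J. Combin. Theory Ser. A} 120 (2013), 1663--1671; arXiv:1206.0966.

\bibitem{Homberger}
C.~Homberger,
Counting fixed-length permutation patterns,
\emph{Online J. Anal. Comb.} 7 (2012); arXiv:1211.7117.

\bibitem{Miller}
A.~Miller,
Asymptotic bounds for permutations containing many different patterns,
\emph{J. Combin. Theory Ser. A} 116 (2009), 92--108.

\end{thebibliography}

\end{document}
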